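\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the $10R$-bound]{A short proof of the $10R$-bound for the regularity radius of Delone sets in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound $\hat\rho_3\leq 10R$: a Delone set in $\R^3$ with parameters $(r,R)$ and mutually equivalent $10R$-clusters is a regular system. The proof rests on one regularity criterion, valid in every dimension. This criterion contains the classical local criterion and the theorem on locally antipodal sets, and it also shows that certain drops of index $2$ in the chain of cluster groups force regularity. No cluster group needs a geometric analysis of its own, and no computer is used.
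\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The atoms of a crystal interact only over short distances, yet they settle into a structure with global symmetry. The local theory of regular systems, founded by Delone, Dolbilin, Shtogrin and Galiulin~\cite{local}, studies the geometry behind this fact. It represents the atoms by a Delone set, a uniformly discrete set that meets every closed ball of some radius $R$, and asks when congruence of the neighborhoods of the points forces the set to be a single orbit of its symmetry group. The least neighborhood radius for which this always happens in $\R^d$ is the \emph{regularity radius} $\hat\rho_d$.

It is known that $\hat\rho_1=2R$ and $\hat\rho_2=4R$, and that $\hat\rho_d\geq 2dR$ in general~\cite{LowerBound}; see~\cite{DGSS,Dol2024} for recent accounts. In dimension $3$ the best known upper bound is $\hat\rho_3\leq 10R$. Its proof, which is long, was completed by Dolbilin, Garber, Leopold and Schulte~\cite{DGLS}.

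In this paper we prove the same bound from first principles. The only results used without proof are Sylow's theorem and the list of finite rotation groups of $\R^3$.

Section~\ref{hist} compares our argument with the earlier one. Section~\ref{ltrr} contains the definitions and the regularity criterion. Two facts about cluster groups in dimension $3$ are proved in Section~\ref{groups}, and the bound follows in Section~\ref{bound}.

\section{History of the proof}
\label{hist}

The $10R$-bound was announced independently by Shtogrin and Dolbilin (see~\cite{Dol2016a,Dol2016}). Its proof examines the symmetry groups $G_1\supseteq\dots\supseteq G_5$ of the clusters of radii $2R,4R,\dots,10R$ at a point. If the set is not regular, then all four inclusions are proper, by the local criterion of~\cite{local}. Moreover, $G_1$ has no rotation of order greater than $6$, by an observation of Shtogrin~\cite{Sto2010}, and it does not contain the central symmetry, by the theorem on locally antipodal sets of Dolbilin and Magazinov~\cite{Dol2016a,DM}. In Sch\"onflies notation, this leaves five candidates for $G_1$:
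\[
D_{4d},\quad D_{6d},\quad T_d,\quad O,\quad I.
\]

Most of the work in the earlier proof goes into these groups. The three polyhedral groups are treated by separate geometric arguments in~\cite{Dol2018}. The group $D_{6d}$ is covered by a theorem on $6$-fold axes, announced in~\cite{Sto2010} and proved in~\cite{DGLS} by rebuilding the set layer by layer. The group $D_{4d}$ is excluded in~\cite{DGLS} through a study of neighboring antiprisms, which uses the kissing number and two numerical optimizations. (We refer throughout to the arXiv version of~\cite{DGLS}.)

We keep the chain of groups and Shtogrin's observation, and replace all of this case analysis by one statement: \emph{in a non-regular set, a group $G_i$ whose only fixed point is the center of the cluster cannot have $G_{i+1}$ as a subgroup of index $2$.} To our knowledge this statement is new. Its proof adapts the argument for locally antipodal sets in~\cite{Dol2016a,DM}, where one takes the nearest point at which two sets disagree and moves it closer by a local central symmetry. We use instead symmetries of the set of disagreement itself, which need not preserve either of the two clusters being compared, and we average over an orbit. The same argument also yields the local criterion and the antipodal theorem, so neither has to be assumed.

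\section{Local theory and a regularity criterion}
\label{ltrr}

In this section the dimension $d$ is arbitrary. We write $|\mathbf{xy}|$ for the distance between $\mathbf x$ and $\mathbf y$, $B_{\mathbf x}(\rho)$ for the closed ball with center $\mathbf x$ and radius $\rho$, and $A\sd A'$ for the symmetric difference of two sets.

\begin{definition}
A set $X\subset\R^d$ is a \emph{Delone set with parameters $(r,R)$} if no open ball of radius $r$ contains two points of $X$, and every closed ball of radius $R$ meets $X$. It is a \emph{regular system} if the isometries that map $X$ onto itself act transitively on $X$.
\end{definition}

The first condition will be used only through the fact that bounded subsets of $X$ are finite.

For $\mathbf x\in X$ and $\rho\geq0$, the \emph{$\rho$-cluster} at $\mathbf x$ is $C_{\mathbf x}(\rho):=X\cap B_{\mathbf x}(\rho)$. The $\rho$-clusters at $\mathbf x$ and $\mathbf x'$ are \emph{equivalent} if some isometry maps $\mathbf x$ to $\mathbf x'$ and $C_{\mathbf x}(\rho)$ onto $C_{\mathbf x'}(\rho)$. We write $N(\rho)=1$ if all $\rho$-clusters of $X$ are equivalent; the same then holds for all smaller radii. The \emph{cluster group} $S_{\mathbf x}(\rho)$ consists of the isometries that fix $\mathbf x$ and preserve $C_{\mathbf x}(\rho)$. We regard it as a subgroup of $\mathrm O(d)$, with $\mathbf x$ as the origin. Note that $S_{\mathbf x}(\rho')\subseteq S_{\mathbf x}(\rho)$ for $\rho'\geq\rho$.

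We recall the standard fact that $C_{\mathbf x}(2R)$ lies in no hyperplane. Indeed, suppose it lies in a hyperplane $\Pi$, and choose $\varepsilon>0$ with $C_{\mathbf x}(2R+\varepsilon)=C_{\mathbf x}(2R)$. A ball of radius $R$ centered on the normal to $\Pi$ at $\mathbf x$, at distance $R+\varepsilon$ from $\mathbf x$, lies in $B_{\mathbf x}(2R+\varepsilon)\setminus\Pi$ and so misses $X$, which is impossible. Consequently $S_{\mathbf x}(2R)$ acts faithfully on the finite set $C_{\mathbf x}(2R)$ and is a finite group.

\begin{definition}
A finite set in $\R^d$ is \emph{balanced about $\mathbf z$} if it is invariant under a group of isometries whose only common fixed point is $\mathbf z$. In particular, the empty set is balanced.
\end{definition}

\begin{theorem}[Balance Criterion]\label{thm:balance}
Let $X$ be a Delone set in $\R^d$ with $N(\rho+2R)=1$, where $\rho\geq0$. Let $\mathbf z\in X$ and $C:=C_{\mathbf z}(\rho+2R)$. If $C\sd h(C)$ is balanced about $\mathbf z$ for every $h\in S_{\mathbf z}(\rho)$, then $X$ is a regular system.
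\end{theorem}

\begin{proof}
Since $N(\rho+2R)=1$, the hypothesis holds at every point $\mathbf z$ of $X$ once it holds at one.

Let $\mathbf x,\mathbf x'\in X$, and let $g$ be an isometry that maps $\mathbf x'$ to $\mathbf x$ and $C_{\mathbf x'}(\rho+2R)$ onto $C_{\mathbf x}(\rho+2R)$. Put $Y:=g(X)$. It suffices to show that $Y=X$. Suppose not, let $\mathbf y$ be a point of $X\sd Y$ nearest to $\mathbf x$, and put $L:=|\mathbf{xy}|$. Then $L>\rho+2R$. We will find a point of $X\sd Y$ that is nearer to $\mathbf x$.

Choose $\varepsilon$ with $0<\varepsilon<L-\rho-2R$, so small that no point of $X$ has its distance from $\mathbf y$ in the interval $(\rho+2R,\,\rho+2R+\varepsilon]$. Let $\mathbf c$ be the point of the segment $[\mathbf x,\mathbf y]$ with $|\mathbf{cy}|=\rho+R+\varepsilon$, and take $\mathbf z\in X\cap B_{\mathbf c}(R)$. Then
\begin{equation}\label{eq:z}
|\mathbf{xz}|+\rho<L,\qquad
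|\mathbf{zy}|\leq\rho+2R,\qquad
|\mathbf{xz}|^2+|\mathbf{zy}|^2<L^2 .
\end{equation}
The first two inequalities follow from the triangle inequality and the choice of $\varepsilon$. The third says that $\mathbf z$ is interior to the ball with diameter $[\mathbf x,\mathbf y]$, which holds because $|\mathbf{cx}|>R$ and $|\mathbf{cy}|>R$.

By the first inequality, $X$ and $Y$ agree on $B_{\mathbf z}(\rho)$; in particular, $\mathbf z\in Y$. Put $C:=C_{\mathbf z}(\rho+2R)$. As $Y$ is congruent to $X$ and $N(\rho+2R)=1$, there is an isometry $h$ fixing $\mathbf z$ with
\[
h(C)=Y\cap B_{\mathbf z}(\rho+2R).
\]
Intersecting both sides with $B_{\mathbf z}(\rho)$ shows that $h\in S_{\mathbf z}(\rho)$. Hence the set
\[
(X\sd Y)\cap B_{\mathbf z}(\rho+2R)=C\sd h(C)
\]
is invariant under a group $K$ of isometries whose only common fixed point is $\mathbf z$.

By the second inequality this set contains $\mathbf y$, and therefore the whole $K$-orbit $\{\mathbf y_1,\dots,\mathbf y_k\}$ of~$\mathbf y$. The centroid of the orbit is fixed by $K$, so it is $\mathbf z$. Since $|\mathbf{zy}_j|=|\mathbf{zy}|$ for all $j$, the third inequality gives
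\[
\frac1k\sum_{j=1}^k|\mathbf{xy}_j|^2=|\mathbf{xz}|^2+|\mathbf{zy}|^2<L^2 .
\]
Thus some $\mathbf y_j\in X\sd Y$ is nearer to $\mathbf x$ than $\mathbf y$, a contradiction.
\end{proof}

Part (a) of the following corollary is the local criterion of~\cite{local}, and part (b) is the theorem on locally antipodal sets of~\cite{Dol2016a,DM}. Part (c) is the statement announced in Section~\ref{hist}.

\begin{corollary}\label{cor:three}
Let $X$ be a Delone set in $\R^d$ with $N(\rho+2R)=1$, where $\rho\geq0$, and let $\mathbf z\in X$. Each of the following conditions implies that $X$ is a regular system.
\begin{enumerate}
\item[(a)] $S_{\mathbf z}(\rho+2R)=S_{\mathbf z}(\rho)$.
\item[(b)] $\rho=0$, and $S_{\mathbf z}(2R)$ contains the central symmetry about $\mathbf z$.
\item[(c)] $S_{\mathbf z}(\rho+2R)$ has index $2$ in $S_{\mathbf z}(\rho)$, and $\mathbf z$ is the only common fixed point of $S_{\mathbf z}(\rho)$.
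\end{enumerate}
\end{corollary}

\begin{proof}
Let $C:=C_{\mathbf z}(\rho+2R)$ and $h\in S_{\mathbf z}(\rho)$. We check that $C\sd h(C)$ is balanced about $\mathbf z$. In case (a) it is empty. In case (b) both $C$ and $h(C)$ are centrally symmetric about $\mathbf z$, and hence so is $C\sd h(C)$. In case (c) the stabilizer of $C$ in $S_{\mathbf z}(\rho)$ has index $2$, so the orbit of $C$ consists of two sets $C$ and $C'$. Every element of $S_{\mathbf z}(\rho)$ either preserves both sets or interchanges them, and therefore preserves $C\sd C'$. Finally, $C\sd h(C)$ is either empty or equal to $C\sd C'$.
\end{proof}

\section{Cluster groups in dimension $3$}
\label{groups}

We begin with Shtogrin's observation and its usual proof.

\begin{lemma}[Shtogrin, \cite{Sto2010}]\label{lem:rotation}
If $X$ is a Delone set in $\R^3$ with $N(2R)=1$, and $\mathbf x\in X$, then every rotation in $S_{\mathbf x}(2R)$ has order at most $6$.
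\end{lemma}

\begin{proof}
Suppose $S_{\mathbf x}(2R)$ contains a rotation of order $n\geq7$, with axis $\ell$. Let $\mathbf y$ be a point of $X\setminus\ell$ nearest to $\mathbf x$, and put $\delta:=|\mathbf{xy}|$. Then $\delta\leq2R$, since $C_{\mathbf x}(2R)$ is not contained in $\ell$. The points of $X$ at distance less than $\delta$ from $\mathbf x$ are collinear. As $N(2R)=1$, so are the points of $X$ at distance less than $\delta$ from $\mathbf y$. But the orbit of $\mathbf y$ under the rotation is the vertex set of a regular $n$-gon, contained in $X$, with side at most $2\delta\sin\frac\pi n<\delta$. The point $\mathbf y$ and its two neighbors in this polygon are not collinear, a contradiction.
\end{proof}

Every finite subgroup of $\mathrm{SO}(3)$ is a cyclic group $C_n$ of order $n$, a dihedral group $D_n$ of order $2n$, or the rotation group $T$, $O$ or $I$ of a regular tetrahedron, cube or icosahedron, of order $12$, $24$ or $60$ (see~\cite[Ch.~2]{GB}). The group $D_2$ consists of the identity and the half-turns about three mutually perpendicular lines, so it fixes no nonzero vector. For a finite group $G$, let $\Omega(G)$ be the number of prime factors of $|G|$, counted with multiplicity.

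\begin{lemma}\label{lem:groups}
Let $G$ be a finite subgroup of $\mathrm O(3)$ that contains neither the central symmetry nor a rotation of order greater than $6$. If $\Omega(G)\geq4$, then $\Omega(G)=4$ and $G$ contains a copy of $D_2$.
\end{lemma}

\begin{proof}
The rotation subgroup $G^+$ of $G$ has index at most $2$, so $\Omega(G^+)\geq3$. By the list above, $G^+$ is $D_4$, $D_6$, $T$, $O$ or $I$, and each of these contains $D_2$. In the first three cases $\Omega(G^+)=3$, so $\Omega(G)=4$. In the last two cases $\Omega(G^+)=4$, and we claim that $G=G^+$. Since $G$ does not contain the central symmetry, the homomorphism $g\mapsto(\det g)\,g$ embeds $G$ in $\mathrm{SO}(3)$, and its image contains $G^+$. No group on the list properly contains $O$ or $I$, and the claim follows.
\end{proof}

\section{The upper bound for the regularity radius in $\R^3$}
\label{bound}

\begin{theorem}\label{thm:main}
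Every Delone set $X$ in $\R^3$ with $N(10R)=1$ is a regular system. Thus $\hat\rho_3\leq10R$.
\end{theorem}

\begin{proof}
Suppose $X$ is not regular. Fix $\mathbf x\in X$ and put $G_i:=S_{\mathbf x}(2iR)$ for $i=1,\dots,5$. These groups are finite, and by Corollary~\ref{cor:three}(a),
\[
G_1\supsetneq G_2\supsetneq G_3\supsetneq G_4\supsetneq G_5 .
\]
Hence $\Omega(G_1)\geq4$. By Corollary~\ref{cor:three}(b) and Lemma~\ref{lem:rotation}, the group $G_1$ satisfies the hypotheses of Lemma~\ref{lem:groups}. So $G_1$ contains a copy of $D_2$, and $\Omega(G_1)=4$. It follows that the four indices $[G_i:G_{i+1}]$ are primes whose product is $|G_1|$. As $|G_1|$ is even, one of them equals $2$.

Let $i\leq4$ be the smallest number with $[G_i:G_{i+1}]=2$. Then $G_i$ has odd index in $G_1$, so it contains a Sylow $2$-subgroup of $G_1$, and hence a conjugate of $D_2$. Therefore $\mathbf x$ is the only common fixed point of $G_i$. Corollary~\ref{cor:three}(c) with $\rho=2iR$ now shows that $X$ is regular, a contradiction.
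\end{proof}

\section{Concluding remarks}

The proof above shows that the five groups of Section~\ref{hist} cannot occur in a counterexample. It does not recover the finer results of~\cite{Dol2018,DGLS} on which of them occur at all, and for which sets.

On the other hand, it improves two entries of the table of bounds in~\cite{DGLS}. There the groups $C_{4v}$, $D_4$, $D_{3h}$, $D_{5h}$ and $D_{2d}$ are identified as the obstacles to the bound $8R$. Suppose that $N(8R)=1$ and that $G_1$ is $D_4$ or $D_{2d}$. Both groups have order $8$ and contain $D_2$. If $[G_1:G_2]\leq2$, then $X$ is regular by Corollary~\ref{cor:three}(a) or (c). Otherwise $|G_2|\leq2$, so $G_2=G_3$ or $G_3=G_4$, and $X$ is regular by Corollary~\ref{cor:three}(a). Thus, of these five groups, only $C_{4v}$, $D_{3h}$ and $D_{5h}$ remain.

Finally, there is a reason beyond brevity to avoid the numerical step. The optimization problem in Lemma~A.1 of the arXiv version of~\cite{DGLS} is reported to have maximum $0.598$. However, at the admissible point $a=b=1/\sqrt2$, $(x,y,z)=(-a,0,a)$, in the notation used there, the two antiprisms share two vertices and all other distances between their vertices are at least $1$. That configuration therefore needs a separate argument in the earlier approach. The proof of Theorem~\ref{thm:main} does not depend on it.

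\end{document}
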